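\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\igen}{\mathcal{L}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{corollary}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{example}[teo]{Example}
\newtheorem{cond}[teo]{Condition}

\begin{document}
\title{No closed formula solves the finite horizon American put problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a geometric Brownian motion, a positive interest rate and a non-negative dividend rate, we prove that the exercise boundary of the finite horizon American put satisfies no algebraic differential equation. The price satisfies none apart from the consequences of the Black--Scholes equation. This holds for every value of the parameters. Hence, in contrast with perpetual problems, neither function can be obtained from the usual special functions by finitely many quadratures, differential equations and implicit equations. The proof starts from the time dependent form of the equation that gives perpetual thresholds. It yields an expansion of the boundary to all exponential orders, and reduction modulo primes shows that the coefficients are incompatible with an algebraic differential equation. Calls and other rewards are also treated.
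\end{abstract}

\section{Introduction}

Let $X$ be a one-dimensional diffusion with generator $\igen$, let $g$ be a non-negative continuous reward, and let $\alpha>0$. To solve the optimal stopping problem with horizon $t$ is to find the \emph{value function}
\begin{equation}\label{eq:osp}
V(t,x)=\sup_{\tau\leq t}\E_x\left(e^{-\alpha\tau}g(X_\tau)\right),
\end{equation}
where $\tau$ runs over the stopping times, and the \emph{continuation region}
$$
\cont=\{(t,x)\colon V(t,x)>g(x)\}.
$$

The perpetual problem, $t=\infty$, is well understood, either through the representation of excessive functions \citep{Salminen} or through concavity \citep{DK}. \citet{CM} reduce it to a finite algorithm when $\{(\alpha-\igen)g<0\}$ is a finite union of intervals. The endpoints of each continuation interval $C$ are determined by equations such as
\begin{equation}\label{eq:perpetual}
\int_C\varphi_\alpha\,(\alpha-\igen)g\,dm=0,
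\end{equation}
where $m$ is the speed measure and $\varphi_\alpha$ is the decreasing solution of $\igen u=\alpha u$. The answer is thus obtained from the data by solving an ordinary differential equation, taking primitives, and solving finitely many equations in finitely many unknowns.

It is natural to ask for such a procedure when the horizon is finite. The test case is the American put, which has been studied since \citet{McKean}. Its boundary is characterized by a nonlinear integral equation \citep{Kim,Jacka,Peskir}. There are explicit approximations \citep{BAW,Carr,ChenChadam}, an infinite series \citep{Zhu}, and general convergent algorithms, recently that of \citet{EK}. It is commonly believed that no closed formula exists. To our knowledge this had not been proved for any value of the parameters.

We prove it for all of them. Since we exclude every algebraic differential equation, the result does not depend on a particular list of special functions. The argument has five steps:
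\begin{enumerate}
\item[(1)] Write the time dependent version of \eqref{eq:perpetual}, which we call the \emph{harmonic equation}.
\item[(2)] Use it to expand the boundary, as $t\to\infty$, into terms of order $(e^{-\kappa t}t^{-3/2})^n$, $n\geq1$, for a constant $\kappa>0$.
\item[(3)] Show that an algebraic differential equation for the boundary passes to the power series $G$ formed by the leading coefficients of these terms.
\item[(4)] Deduce that all the coefficients of $G$ would lie in one finitely generated field.
\item[(5)] Observe that the $n$-th coefficient involves $\sqrt{n-1}$, and prove, modulo suitable primes, that these square roots do not cancel.
\end{enumerate}

Equations of the type in step (1) go back to \citet{McKean} and \citet{vM}. They were developed for multidimensional problems by \citet{CCMS} and \citet{CF}. The term $n=1$ in step (2) is known: see \citet{Hedenmalm}, who also works from such an equation, \citet{ACL} and \citet{CCC}. To separate the later terms we use Laplace integrals along rotated rays, a device from the theory of resurgence \citep{Ecalle,Costin}. Step (4) is a classical observation of \citet{Hurwitz}, and the use of such finiteness properties to prove differential transcendence is in the tradition of \citet{Ostrowski}.

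Section \ref{sec:main} states the result. Section \ref{sec:gen} extends it to calls and to other rewards, section \ref{sec:ex} gives examples, and section \ref{sec:proof} contains the proofs.

\section{Main result}\label{sec:main}

Consider the Black--Scholes model with volatility $\sigma>0$, interest rate $r>0$ and dividend rate $q\geq0$. Measure time in units of $2/\sigma^2$ and prices in units of the strike, and let $X$ be the logarithm of the stock price. The American put is then problem \eqref{eq:osp} with
$$
g(x)=(1-e^x)^+,\qquad \igen=\partial_x^2-2\theta\partial_x,
$$
where $\alpha=2r/\sigma^2$, $\delta=2q/\sigma^2$ and $2\theta=1+\delta-\alpha$. Put
$$
\kappa=\theta^2+\alpha,\qquad \gamma_\pm=\theta\pm\sqrt\kappa,
$$
so that $e^{\gamma_\pm x}$ are the fundamental solutions of $\igen u=\alpha u$. For $x<0$ put $f=(\alpha-\igen)g$, that is, $f(x)=\alpha-\delta e^x$. We collect the known facts that will be used.

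\begin{cond}\label{cond}
There exist $x_*<0$ and a strictly decreasing function $b\in C^\infty(0,\infty)$, with $b(0+)\leq0$ and $b(\infty)=x_*$, such that:
\begin{enumerate}[(i)]
\item $\cont=\{(t,x)\colon t>0,\ x>b(t)\}$;
\item $V$ is continuous on $[0,\infty)\times\R$ and smooth on $\{t>0,\ x\geq b(t)\}$, where
\begin{equation}\label{eq:bs}
V_t=\igen V-\alpha V,
\end{equation}
and $V_x(t,b(t))=g'(b(t))$;
\item the perpetual value function $V_\infty$ is $C^1$, equals $g$ for $x\leq x_*$, and equals $g(x_*)e^{\gamma_-(x-x_*)}$ for $x\geq x_*$;
\item $f>0$ on $[x_*,b(0+))$.
\end{enumerate}
\end{cond}

The put satisfies this condition with $e^{x_*}=\gamma_-/(\gamma_--1)$ and $e^{b(0+)}=\min(1,r/q)$. See \citet{Jacka} and \citet{Detemple} for the basic properties, and \citet{Friedman75}, \citet{ChenChadam} and \citet{BX} for smoothness.

\begin{teo}\label{teo:main}
Consider the American put with any $\sigma>0$, $r>0$ and $q\geq0$.
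\begin{enumerate}[\rm(a)]
\item The boundary $b$ is real analytic. There is no interval on which it satisfies an equation
$$
Q\big(t,b(t),b'(t),\dots,b^{(k)}(t)\big)=0
$$
with $Q$ a non-zero polynomial with complex coefficients.
\item On every non-empty open subset of $\cont$, the functions
$$
t,\quad x,\quad e^x,\quad V,\quad \partial_xV,\quad \partial_x^2V,\quad\dots
$$
are algebraically independent over $\C$.
\end{enumerate}
\end{teo}

Time derivatives can be eliminated from any partial differential equation for $V$ by means of \eqref{eq:bs}. So (b) says that the only algebraic ones are the consequences of \eqref{eq:bs}.

\begin{remark}\label{rem:closed}
An analytic function of one or several variables is \emph{differentially algebraic} if, together with all its partial derivatives, it generates a field of finite transcendence degree over $\C$. In one variable this is equivalent to satisfying an equation as in (a); see \citet{Rubel}. The class contains the elementary functions, the normal distribution function, Lambert's function, and the Bessel, hypergeometric and elliptic functions with fixed indices. It is closed under
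\begin{itemize}
\item[-] arithmetic operations, differentiation and composition;
\item[-] solving a finite system $F(x,y)=0$ for $y$, with invertible Jacobian;
\item[-] solving a finite system $y'(t)=F(t,y(t))$, and in particular taking primitives.
\end{itemize}
Indeed, in each case the derivatives of the result are rational in the result itself and in the derivatives of the data composed with analytic maps, and composition preserves polynomial relations.
\end{remark}

\begin{corollary}\label{cor}
Neither the exercise boundary, on any interval, nor the price of the put, on any open subset of $\cont$, can be obtained from differentially algebraic functions by finitely many of the operations in Remark \ref{rem:closed}.
\end{corollary}

The formula, and the constants in it, are allowed to depend on the parameters in any way. The corollary does not exclude infinite series, integral equations, or formulas in which time enters through a function outside the class, such as Euler's gamma function.

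We now introduce the objects behind the proof. Put $\beta=b-x_*$ and $f_*=f(x_*)>0$, and write
\begin{equation}\label{eq:f}
f(x_*+y)=\sum_l f_l\,e^{a_ly},
\end{equation}
a finite sum. No $a_l$ equals $\gamma_\pm$, because $\alpha-\igen$ annihilates $e^{\gamma_\pm x}$. We use \eqref{eq:f} to extend $f$ to an entire function. Define
$$
\Phi(\gamma,y)=\int_0^ye^{-\gamma z}f(x_*+z)\,dz=\sum_{j\geq1}\phi_j(\gamma)\frac{y^j}{j!},
\qquad
\phi_j(\gamma)=\sum_lf_l\,(a_l-\gamma)^{j-1},
$$
and note that $\phi_1=f_*$. Finally, put
$$
\gamma_n=\theta+i\sqrt{(n-1)\kappa},\qquad n\geq2.
$$
Denoting by $[u^n]$ the coefficient of $u^n$, there is a unique formal series $G(u)=u+c_2u^2+c_3u^3+\cdots$ such that
\begin{equation}\label{eq:G}
[u^n]\,\Phi(\gamma_n,G(u))=0\qquad\text{for all }n\geq2.
\end{equation}
We will show that $G$ inherits differential algebraicity from $b$, and that $G$ is not differentially algebraic.

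\section{Generalizations}\label{sec:gen}

\subsection{The American call}

Let $V^c$ and $b^c$ be the value function and the boundary of the call with rates $(r,q)$. Let $V$ and $b$ be those of the put with the two rates interchanged. The symmetry of \citet{MS} reads
$$
V^c(t,x)=e^xV(t,-x),\qquad b^c=-b.
$$
Hence Theorem \ref{teo:main} holds for the call whenever $q>0$ and $r\geq0$. In the remaining cases, the call with $q=0$ and the put with $r=0$, early exercise brings no gain and the Black--Scholes formula applies. So, for non-negative rates, an American put or call has a differentially algebraic price if and only if the right of early exercise is worthless.

\subsection{Other rewards}

The proof uses little about the reward.

\begin{teo}\label{teo:gen}
Let $\igen=\partial_x^2-2\theta\partial_x$ with $\theta\in\R$, and let $\alpha>0$. Let $g$ be continuous, equal to zero on $[0,\infty)$, and equal on $(-\infty,0)$ to a positive function which is a finite linear combination of real exponentials. If Condition \ref{cond} holds, then {\rm(a)} and {\rm(b)} of Theorem \ref{teo:main} hold.
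\end{teo}

In terms of the stock price, these rewards are sums of powers below the strike. Section \ref{sec:proof} is written in this generality.

\section{Examples}\label{sec:ex}

\begin{example}[$q=0$, $2r=\sigma^2$]
Here $\theta=0$, $\kappa=1$ and $f=1$. The perpetual solution is $x_*=-\log2$, with $V_\infty(x)=e^{-x}/4$ for $x\geq x_*$. The harmonic equation of Lemma \ref{lem:harmonic} below becomes
$$
\int_0^\infty e^{-(\gamma^2-1)t-\gamma b(t)}\,dt=\frac1{\gamma-1},\qquad\gamma>1.
$$
Equations \eqref{eq:G} read $[u^n]\exp(-i\sqrt{n-1}\,G)=0$, and give
$$
G(u)=u+\frac i2\,u^2+\Big(\frac13-\frac{\sqrt2}2\Big)u^3
+i\Big(\frac34+\frac{\sqrt3}{12}-\frac{\sqrt6}2\Big)u^4+\cdots.
$$
New square roots appear one after another. The coefficients are not real because the expansion is taken along non-real rays.
\end{example}

\begin{example}[Explicit approximations]
The boundaries of \citet{BAW} and of \citet{Carr}, the latter with any fixed number of stages, are defined by finitely many differentially algebraic equations. \citet{ChenChadam} give an approximation by an ordinary differential equation of the same kind. By Corollary \ref{cor}, no refinement of these methods that remains finite can be exact.
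\end{example}

\section{Proof of the main result}\label{sec:proof}

We work under the hypotheses of Theorem \ref{teo:gen}, which include the put. We have $0\leq V\leq V_\infty$, and \eqref{eq:bs} holds for all $x>0$. By interior estimates, each partial derivative of $V$ is therefore $O(e^{\gamma_-x})$ as $x\to\infty$, uniformly for $t$ bounded away from zero. This justifies the integrations by parts below.

\begin{lemma}[Regularity]\label{lem:reg}
The function $b$ is real analytic on $(0,\infty)$, and each of its derivatives is bounded on $[1,\infty)$.
\end{lemma}

For the classical Stefan problem, analyticity is due to \citet{Friedman76}. We need the uniform bounds as well.

\begin{proof}
The function $v=V_t$ is non-negative and solves \eqref{eq:bs} in $\cont$. Differentiating $V=g$ and $V_x=g'$ along the boundary, and using \eqref{eq:bs}, we find there
\begin{equation}\label{eq:stefan}
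v=0,\qquad V_{xx}-g''=f(b),\qquad v_x=-f(b)\,b'.
\end{equation}
So $U(t,\xi)=v(t,b(t)+\xi)$, $\xi\geq0$, satisfies
\begin{equation}\label{eq:system}
U_t=U_{\xi\xi}+(b'-2\theta)U_\xi-\alpha U,\qquad U(t,0)=0,\qquad b'=-\frac{U_\xi(t,0)}{f(b)}.
\end{equation}
The $L^2$ norm and the supremum of $U(t,\cdot)$ do not increase with $t$, and $f(b(t))$ is bounded away from zero for $t\geq1$.

Fix $t_1\geq2$. For $t_1-1\leq t\leq t_1$ the set $\{x>b(t)\}$ lies in the half-line $\{x>b(t_1)\}$. Hence $v$ is dominated by the solution of \eqref{eq:bs} in this half-line with zero boundary values and with the constant $\sup_{t\geq1}v$ as initial value at time $t_1-1$. Both functions vanish at $(t_1,b(t_1))$. This bounds $v_x(t_1,b(t_1))$ independently of $t_1$, so $b'$ is bounded on $[2,\infty)$.

Let $\mathsf A$ be the operator $\partial_\xi^2$ on $L^2(0,\infty)$ with Dirichlet condition, and let $Y=H^{7/4}\cap H^1_0$ be the domain of $(1-\mathsf A)^{7/8}$. The maps $U\mapsto U_\xi\in L^2$ and $U\mapsto U_\xi(0)$ are bounded on $Y$, and
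$$
\|e^{s\mathsf A}\|_{L^2\to Y}\leq C|s|^{-7/8}\qquad\text{for }|\arg s|\leq\pi/4,\ |s|\leq1.
$$
Since $b'$ is bounded, Duhamel's formula and the singular Gronwall inequality \citep[Lemma 7.1.1]{Henry} give $\|U(t+1)\|_Y\leq C\|U(t)\|_{L^2}$ for $t\geq2$. So $\|U(t)\|_Y$ is bounded on $[3,\infty)$.

Now view \eqref{eq:system} as a semilinear equation for the pair $(U,b)$, with linear part $(\mathsf A,0)$. Its nonlinearity is holomorphic from $Y\times\{f\neq0\}$ to $L^2\times\C$. Picard iteration of Duhamel's formula, started at any time $t_1>0$, converges to a bounded holomorphic solution in a sector
$$
\{t_1+s\colon|\arg s|<\pi/4,\ |s|<s_0\},
$$
which extends the real solution by uniqueness (compare \citealp[Theorem 3.3.3 and Corollary 3.4.6]{Henry}). Both $s_0$ and the bound depend only on an upper bound for $\|U(t_1)\|_Y$ and a positive lower bound for $f(b(t_1))$. They are therefore uniform for $t_1\geq3$, and Cauchy's estimates finish the proof.
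\end{proof}

\subsection{The harmonic equation}

For $\re\gamma>\gamma_-$ define
$$
\Psi(\gamma)=\int_0^\infty e^{-\gamma y}(V_\infty-g)(x_*+y)\,dy
=\frac{g(x_*)}{\gamma-\gamma_-}-\int_0^{-x_*}e^{-\gamma y}g(x_*+y)\,dy.
$$
The last expression continues $\Psi$ to $\C\setminus\{\gamma_-\}$. It is bounded for $\re\gamma\geq\theta$.

\begin{lemma}[Harmonic equation]\label{lem:harmonic}
We have $\beta(t)=O(e^{-\kappa t})$. For $\re\zeta<\kappa$ and $\gamma=\theta+\sqrt{\kappa-\zeta}$,
\begin{equation}\label{eq:harmonic}
\int_0^\infty e^{\zeta t}\,\Phi(\gamma,\beta(t))\,dt=\Psi(\gamma).
\end{equation}
Moreover,
\begin{equation}\label{eq:nonzero}
\Psi'(\theta)-\int_0^\infty e^{\kappa t}\,\partial_\gamma\Phi(\theta,\beta(t))\,dt<0.
\end{equation}
\end{lemma}

For real $\zeta$, the weight $e^{-\gamma y}$ in $\Phi$ is a multiple of $\varphi_{\alpha-\zeta}$ times the density of the speed measure. This is the link with \eqref{eq:perpetual}.

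\begin{proof}
The function $W=V_\infty-V$ is non-negative, is $C^1$ in $x$ for $t>0$, and vanishes for $x\leq x_*$. It satisfies
$$
W_t=\igen W-\alpha W-f\,\mathbf 1_{\{x_*<x<b(t)\}}.
$$
For real $\gamma>\gamma_-$ put $\zeta=\kappa-(\gamma-\theta)^2$ and
$$
\mu(t,\gamma)=\int_0^\infty e^{-\gamma y}W(t,x_*+y)\,dy.
$$
Integration by parts gives $\partial_t\mu=-\zeta\mu-\Phi(\gamma,\beta)$. As $\mu(0,\gamma)=\Psi(\gamma)$,
\begin{equation}\label{eq:T}
e^{\zeta T}\mu(T,\gamma)=\Psi(\gamma)-\int_0^Te^{\zeta t}\Phi(\gamma,\beta(t))\,dt.
\end{equation}

Take $\gamma=\theta$, so that $\zeta=\kappa$. Since $\mu\geq0$, and $\Phi(\theta,\beta(t))\geq c\beta(t)$ for $t\geq1$ with $c>0$, we obtain $\int_0^\infty e^{\kappa t}\beta(t)\,dt<\infty$. As $\beta$ decreases, $\beta(t)=O(e^{-\kappa t})$.

For $\gamma>\gamma_+$ we have $\zeta<0$, and $\mu(\cdot,\gamma)$ is bounded. Letting $T\to\infty$ in \eqref{eq:T} gives \eqref{eq:harmonic}, which extends to $\re\zeta<\kappa$ by analytic continuation.

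Finally, differentiate \eqref{eq:T} at $\gamma=\theta$, where $d\zeta/d\gamma=0$. The integral in \eqref{eq:nonzero} converges because $\partial_\gamma\Phi=O(\beta^2)$, and the left-hand side of \eqref{eq:nonzero} equals
$$
-\lim_{T\to\infty}e^{\kappa T}\int_0^\infty ye^{-\theta y}W(T,x_*+y)\,dy.
$$
On $x>0$ the function $w=e^{-\theta x}W$ solves $w_t=w_{xx}-\kappa w$. Therefore
$$
\frac d{dt}\Big(e^{\kappa t}\int_0^\infty x\,w(t,x)\,dx\Big)=e^{\kappa t}W(t,0)\geq0.
$$
The quantity in parentheses is positive at $t=0$. Since $y=x-x_*\geq x$, the limit above is positive, and \eqref{eq:nonzero} follows.
\end{proof}

\subsection{Expansion}

For a bounded measurable function $F$ on $(0,\infty)$ write
$$
\widehat F(\zeta)=\int_0^\infty e^{\zeta t}F(t)\,dt,\qquad\re\zeta<0.
$$

\begin{lemma}[Decay]\label{lem:decay}
Let $R$ be bounded on $(0,\infty)$ and smooth, with each derivative bounded on $[1,\infty)$. Let $M>0$. Suppose that $\widehat R$ extends holomorphically to $\re\zeta<M$, with at most polynomial growth in each smaller half-plane. Then $R^{(k)}(t)=O(e^{-M't})$ for all $k\geq0$ and all $M'<M$.
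\end{lemma}

\begin{proof}
Let $0<M'<M''<M$, and let $|\widehat R(\zeta)|\leq C(1+|\zeta|)^\nu$ for $\re\zeta\leq M''$. Given an integer $\ell$, take $\chi\in C_c^\infty(-1,1)$ with integral one and with vanishing moments of orders $1,\dots,\ell-1$. Put $\chi_\varepsilon=\varepsilon^{-1}\chi(\cdot/\varepsilon)$, and extend $R$ by zero to $t\leq0$. For $t\geq2$ and $\varepsilon\leq1$, Taylor's formula gives
$$
|R^{(k)}(t)-R*\chi_\varepsilon^{(k)}(t)|\leq C\varepsilon^\ell.
$$
The two-sided Laplace transform of $\chi$ decreases rapidly in vertical strips. So we may move the inversion integral for $R*\chi_\varepsilon^{(k)}$ to the line $\re\zeta=M''$, which gives
$$
|R*\chi_\varepsilon^{(k)}(t)|\leq C\varepsilon^{-\nu-k-1}e^{-M''t}.
$$
Choose $\ell$ large and $\varepsilon=e^{-M't/\ell}$.
\end{proof}

Let $\omega=e^{i\pi/4}$ and consider the disjoint rays
$$
\Lambda_n=\{n\kappa+\omega y\colon y\geq0\},\qquad\Lambda=\bigcup_{n\geq1}\Lambda_n,\qquad\Lambda^M=\Lambda\cap\{\re\eta\leq M\}.
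$$
From now on $\gamma(\zeta)$ is the continuation of $\theta+\sqrt{\kappa-\zeta}$ from $\re\zeta<\kappa$ to $\C\setminus\Lambda_1$. It is holomorphic near each $\Lambda_n$ with $n\geq2$, and $\gamma(n\kappa)=\gamma_n$. It omits the value $\gamma_-$, which could only be taken at $\zeta=0$, where $\gamma(0)=\gamma_+$.

A \emph{density} is a continuous complex function $\rho$ on $\Lambda$ or on $\Lambda^M$, identified with the measure $\rho(\eta)|d\eta|$. Since $\Lambda_j+\Lambda_k=\Lambda_{j+k}$, the convolution of two densities is a density:
$$
\rho_1*\rho_2(n\kappa+\omega y)=\sum_{j=1}^{n-1}\int_0^y\rho_1(j\kappa+\omega z)\,\rho_2\big((n-j)\kappa+\omega(y-z)\big)\,dz.
$$
The convolution power $\rho^{*j}$ vanishes on $\Lambda_n$ for $n<j$. Put
$$
E_M\rho(t)=\int_{\Lambda^M}e^{-\eta t}\rho(\eta)\,|d\eta|,\qquad
I_M\rho(\zeta)=\int_{\Lambda^M}\frac{\rho(\eta)}{\eta-\zeta}\,|d\eta|,
$$
so that $\widehat{E_M\rho}=I_M\rho$. For $M\geq\kappa$ we say that $F$ \emph{has expansion $\rho$ to order $M$} if
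$$
F(t)=E_M\rho(t)+O(e^{-Mt})\qquad(t\to\infty).
$$
The same then holds for all lower orders. We need two properties.

\begin{enumerate}
\item[(E1)] \emph{If $F$ is bounded and has expansion $\rho$ to order $M$, then $\widehat F-I_M\rho$ extends holomorphically to $\re\zeta<M$ and is bounded in each smaller half-plane. Consequently, $F$ determines $\rho$ on $\Lambda\cap\{\re\eta<M\}$.}

The first claim is immediate. For the second, at an interior point $\eta$ of a ray, the Poisson kernel gives
$$
I_M\rho(\eta+i\omega\varepsilon)-I_M\rho(\eta-i\omega\varepsilon)\to\frac{2\pi i}{\omega}\,\rho(\eta)\qquad(\varepsilon\downarrow0).
$$

\item[(E2)] \emph{If $F_1$ and $F_2$ have expansions $\rho_1$ and $\rho_2$ to order $M$, then $F_1F_2$ has expansion $\rho_1*\rho_2$ to order $M+\kappa$.}

Indeed, both factors are $O(e^{-\kappa t})$, so $F_1F_2=E_M\rho_1\,E_M\rho_2+O(e^{-(M+\kappa)t})$. Moreover, if a sum of two points of $\Lambda$ lies in $\Lambda^{M+\kappa}$, then both points lie in $\Lambda^M$.
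\end{enumerate}

\begin{lemma}[Expansion]\label{lem:expansion}
There is a density $\rho$ on $\Lambda$ such that, for every $k\geq0$, the function $\beta^{(k)}$ has expansion $(-\eta)^k\rho(\eta)$ to every order. It satisfies $\rho(\kappa+\omega y)\sim c\sqrt y$ as $y\downarrow0$, with $c\neq0$, and
\begin{equation}\label{eq:rho}
\sum_{j=1}^n\frac{\phi_j(\gamma(\eta))}{j!}\,\rho^{*j}(\eta)=0\qquad\text{for }\eta\in\Lambda_n,\ n\geq2.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:harmonic}, $\beta$ has the zero expansion to order $\kappa$. Suppose that it has an expansion $\rho$ to order $M\geq\kappa$, and put $N=M+\kappa$. We show that it has one to every order less than $N$.

Take an integer $J\geq3$ with $J\kappa\geq N$, and let $\Phi_J$ be the remainder of the series $\Phi$ after the term $y^{J-1}$. For $0\leq y\leq\beta(0+)$ and $\re\gamma$ bounded below,
\begin{equation}\label{eq:remainder}
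|\Phi_J(\gamma,y)|\leq C(1+|\gamma|)^{J-1}y^J.
\end{equation}
By (E2), $\beta^j$ has expansion $\rho^{*j}$ to order $N$ for each $j\geq2$, and this density vanishes on $\Lambda_1$. By (E1) and \eqref{eq:remainder}, the function
$$
H(\zeta,\gamma)=\Psi(\gamma)-\sum_{j=2}^{J-1}\frac{\phi_j(\gamma)}{j!}\,\widehat{\beta^j}(\zeta)-\int_0^\infty e^{\zeta t}\Phi_J(\gamma,\beta(t))\,dt
$$
is holomorphic in both variables for $\re\zeta<N$, $\zeta\notin\bigcup_{n\geq2}\Lambda_n$ and $\gamma\neq\gamma_-$. Equation \eqref{eq:harmonic} says that
\begin{equation}\label{eq:continuation}
f_*\widehat\beta(\zeta)=H(\zeta,\gamma(\zeta)).
\end{equation}
This continues $\widehat\beta$ to $\{\re\zeta<N\}\setminus\Lambda$. In each smaller half-plane we have $\re\gamma(\zeta)\geq\theta$ for large $|\zeta|$, so the growth at infinity is at most polynomial. We now define a density $\tilde\rho$ on $\Lambda\cap\{\re\eta<N\}$ that accounts for the singularities of $\widehat\beta$. Fix $N'\in(M,N)$.

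\emph{The first ray.} Split $H(\zeta,\theta+z)$ into its even and odd parts in $z$, and set $z=\gamma(\zeta)-\theta$. This gives
$$
f_*\widehat\beta(\zeta)=H_0(\zeta)+(\gamma(\zeta)-\theta)H_1(\zeta),
$$
with $H_0$ and $H_1$ holomorphic near $\Lambda_1\cap\{\re\zeta<N\}$. The pole of $\Psi$ plays no role, because $z^2=\kappa-\zeta\neq\kappa$ there. The value $H_1(\kappa)=\partial_\gamma H(\kappa,\theta)$ is the left-hand side of \eqref{eq:nonzero}, so it is not zero.

Let $\tilde\rho$ on $\Lambda_1$ be $\omega/2\pi i$ times the jump of $\widehat\beta$. It is a non-zero constant times $\sqrt y\,H_1(\kappa+\omega y)$, hence locally H\"older continuous and zero at $\kappa$. By the Plemelj formulas and Morera's theorem, $\widehat\beta-I_{N'}\tilde\rho$ extends holomorphically across $\Lambda_1\cap\{\re\zeta<N'\}$. This includes the endpoint $\kappa$, near which it is bounded.

\emph{The other rays.} If $n\geq2$ and $\Lambda_n$ meets $\re\eta<N$, then $n<J$. On this ray put
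$$
f_*\tilde\rho(\eta)=-\sum_{j=2}^{n}\frac{\phi_j(\gamma(\eta))}{j!}\,\rho^{*j}(\eta).
$$
The function $a(\zeta)=\phi_j(\gamma(\zeta))$ is holomorphic near $\Lambda_n$, and so is the quotient $(a(\zeta)-a(\eta))/(\eta-\zeta)$. Hence $a\,I_{N'}\rho^{*j}-I_{N'}(a\rho^{*j})$ extends holomorphically across $\Lambda_n$. By (E1) and \eqref{eq:continuation}, $\widehat\beta-I_{N'}\tilde\rho$ extends holomorphically across $\Lambda_n\cap\{\re\zeta<N'\}$.

Thus $R=\beta-E_{N'}\tilde\rho$ satisfies the hypotheses of Lemma \ref{lem:decay} with $N'$ in place of $M$; the bounds on its derivatives come from Lemma \ref{lem:reg}. So $\beta$ has expansion $\tilde\rho$ to every order less than $N'$, and $N'<N$ was arbitrary.

By induction $\beta$ has expansions to all orders. By (E1) they are restrictions of a single density $\rho$, and the construction gives \eqref{eq:rho} and the behavior at $\kappa$. The claim about derivatives follows from Lemma \ref{lem:decay} applied to $\beta-E_M\rho$, for $M$ arbitrarily large.
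\end{proof}

For a polynomial $Q$ in $k+1$ variables and a formal series $G$, write
$$
Q[G]=Q(G,\vartheta G,\dots,\vartheta^kG),\qquad\vartheta=u\,\frac d{du}.
$$

\begin{proposition}[Transfer]\label{prop:transfer}
If $\beta,\beta',\dots,\beta^{(k)}$ satisfy a non-trivial polynomial relation with constant coefficients on $(0,\infty)$, then the series $G$ in \eqref{eq:G} satisfies $Q[G]=0$ for some non-zero polynomial $Q$.
\end{proposition}

\begin{proof}
Call a density $\rho$ \emph{regular} if there are numbers $e_n\in\C$ such that, for every $n\geq1$,
$$
\rho(n\kappa+\omega y)=(e_n+o(1))\,\frac{y^{3n/2-1}}{\Gamma(3n/2)}\qquad(y\downarrow0).
$$
Its \emph{symbol} is the series $S\rho=\sum_{n\geq1}e_nu^n$. By the beta integral, regular densities form an algebra under convolution, and $S(\rho_1*\rho_2)=S\rho_1\,S\rho_2$. Multiplying $\rho$ on $\Lambda_n$ by a continuous function $a$ multiplies $e_n$ by $a(n\kappa)$. In particular, $S(-\eta\rho)=-\kappa\,\vartheta S\rho$.

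Let $\rho$ be the density of Lemma \ref{lem:expansion}. It has the required form on $\Lambda_1$, with $e_1\neq0$. In \eqref{eq:rho} the term $j=1$ is $f_*\rho$, and the other terms involve only the rays $\Lambda_1,\dots,\Lambda_{n-1}$. By induction $\rho$ is regular, and
$$
[u^n]\,\Phi(\gamma_n,S\rho)=0\qquad(n\geq2).
$$
Therefore $S\rho(u)=G(e_1u)$.

Now suppose that $Q_0(\beta,\dots,\beta^{(k)})=0$ with $Q_0\neq0$. Letting $t\to\infty$ shows that $Q_0$ has no constant term. By (E2), the left-hand side has an expansion to every order, obtained by evaluating $Q_0$ at the densities $(-\eta)^j\rho$, with convolution as the product. By (E1) this density is zero. Taking its symbol, we obtain $Q[G]=0$ for
$$
Q(y_0,\dots,y_k)=Q_0(y_0,-\kappa y_1,\dots,(-\kappa)^ky_k).\qedhere
$$
\end{proof}

\subsection{Arithmetic}

The next lemma is classical \citep{Hurwitz}. We include its short proof.

\begin{lemma}[Finite generation]\label{lem:hurwitz}
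If $G=\sum c_nu^n\in\C[[u]]$ satisfies $Q[G]=0$ with $Q\neq0$, then all the $c_n$ lie in a finitely generated subfield of $\C$.
\end{lemma}

\begin{proof}
Take $Q$ of least degree, and let $Q_0,\dots,Q_k$ be its partial derivatives. By minimality, the series $Q_j[G]$ are not all zero. Let $\nu$ be the least of their orders and put $d_j=[u^\nu]Q_j[G]$. The polynomial $d(n)=\sum_jd_jn^j$ is not zero.

For $n>\nu$ let $G_n=\sum_{j<n}c_ju^j$. Taylor's formula gives
$$
Q[G_n]=-\sum_jQ_j[G]\,\vartheta^j(G-G_n)+O(u^{2n}),
$$
and hence $[u^{n+\nu}]Q[G_n]=-d(n)c_n$. For all large $n$, then, $c_n$ belongs to the field generated by the coefficients of $Q$, the $d_j$, and the previous coefficients of $G$.
\end{proof}

\begin{lemma}[Square roots]\label{lem:roots}
The coefficients of the series $G$ in \eqref{eq:G} do not lie in a finitely generated field.
\end{lemma}

\begin{proof}
Put $c_{n,j}=[u^n]G^j$. This is a polynomial with integer coefficients in $c_2,\dots,c_{n-j+1}$, and $c_{n,n}=1$. Equation \eqref{eq:G} reads
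\begin{equation}\label{eq:recursion}
f_*c_n+\sum_{j=2}^n\frac{\phi_j(\gamma_n)}{j!}\,c_{n,j}=0.
\end{equation}
Let $\mathcal A\subset\C$ be the ring generated by the finitely many numbers
$$
\theta,\quad\sqrt\kappa,\quad f_l,\quad a_l,\quad 1/f_*,\quad1/(a_l-\gamma_\pm).
$$
Suppose that a finitely generated field $\mathcal K$ contains all the $c_n$. We may assume that it also contains $i$ and $\mathcal A$.

\emph{Choice of a prime.} The algebraic numbers in $\mathcal K$ form a number field, so $\sqrt p\notin\mathcal K$ for all large primes $p$. By the Nullstellensatz, $\mathcal A$ has a homomorphism into a number field. Every number field has prime ideals of degree one above infinitely many primes. Hence we can fix a prime $p\geq5$ with $\sqrt p\notin\mathcal K$, together with a ring homomorphism $h\colon\mathcal A\to\mathbb F_p$.

Let $\mathcal R\subset\C$ be the ring generated by $\mathcal A$, the rationals with denominator prime to $p$, and $\gamma_2,\dots,\gamma_p$. Since
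\begin{equation}\label{eq:quadratic}
(\gamma_n-\theta)^2=-(n-1)\kappa,
\end{equation}
$\mathcal R$ is integral over a localization of $\mathcal A$ to which $h$ extends. So $h$ extends to a homomorphism from $\mathcal R$ to the algebraic closure of $\mathbb F_p$. By \eqref{eq:recursion} and induction,
$$
c_2,\dots,c_{p-1}\in\mathcal R.
$$
We show that the next two equations contradict each other.

\emph{The equation $n=p$ gives $c_p\notin\mathcal R$.} By \eqref{eq:recursion},
$$
f_*c_p+\frac{\phi_p(\gamma_p)}{p!}\in\mathcal R.
$$
By \eqref{eq:quadratic}, $h(\gamma_p)$ equals $h(\gamma_+)$ or $h(\gamma_-)$. Each $h(a_l-\gamma_p)$ is therefore a non-zero element of $\mathbb F_p$, and Fermat's theorem gives
$$
h(\phi_p(\gamma_p))=\sum_lh(f_l)\,h(a_l-\gamma_p)^{p-1}=h(f_*)\neq0.
$$
So $\phi_p(\gamma_p)\notin p\mathcal R$, and $c_p\notin\mathcal R$.

\emph{The equation $n=p+1$ gives $c_p\in\mathcal R$.} Write $\gamma_{p+1}=\theta+\lambda$. Then $\lambda^2=-p\kappa\in\mathcal A$ and $\lambda\notin\mathcal K$. We have $\phi_j(\theta+\lambda)=s_j+\lambda t_j$ with $s_j,t_j\in\mathcal A$. Since $1$ and $\lambda$ are linearly independent over $\mathcal K$, equation \eqref{eq:recursion} implies
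\begin{equation}\label{eq:odd}
\sum_{j=2}^{p+1}\frac{t_j}{j!}\,c_{p+1,j}=0.
\end{equation}
Every term with $j\geq3$ lies in $\mathcal R$:
\begin{itemize}
\item[-] for $3\leq j\leq p-1$, $j!$ is invertible and $c_{p+1,j}$ involves only $c_2,\dots,c_{p-1}$;
\item[-] for $j=p$, we have $c_{p+1,p}=p\,c_2$;
\item[-] for $j=p+1$, we have $t_{p+1}\in p\mathcal A$. Indeed, in $(a_l-\theta-\lambda)^p$ the intermediate binomial coefficients are divisible by $p$, and $\lambda^p=\lambda(-p\kappa)^{(p-1)/2}$.
\end{itemize}
For $j=2$ we have $t_2=-f_*$ and $c_{p+1,2}-2c_p\in\mathcal R$. So \eqref{eq:odd} gives $f_*c_p\in\mathcal R$, and $c_p\in\mathcal R$. This is the contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{teo:main} and \ref{teo:gen}}

\begin{proof}
(a) Analyticity is in Lemma \ref{lem:reg}. Suppose that $b$ satisfies a non-trivial algebraic differential equation on some interval. By analyticity it does so on $(0,\infty)$, and the field $\C(t,b,b',\dots)$ has finite transcendence degree. So $\beta,\beta',\dots,\beta^{(k)}$ are algebraically dependent over $\C$ for some $k$. Proposition \ref{prop:transfer} and Lemma \ref{lem:hurwitz} then place the coefficients of $G$ in a finitely generated field, against Lemma \ref{lem:roots}.

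(b) Consider the boundary values $v_j(t)=\partial_x^jV(t,b(t))$. We have $v_0=g(b)$ and $v_1=g'(b)$. By \eqref{eq:bs} and \eqref{eq:stefan},
$$
v_j'=v_{j+2}+(b'-2\theta)v_{j+1}-\alpha v_j,\qquad -f(b)\,b'=v_3-2\theta v_2-\alpha v_1.
$$
The first identity shows that all the $v_j$ are analytic. Take the field generated over $\C$ by the $v_j$ and by the finitely many exponentials of $b$ that occur in $g(b)$. It contains $b'$ by the second identity, and is then closed under differentiation by the first. By (a) it has infinite transcendence degree. Hence infinitely many of the $v_j$ are algebraically independent.

Suppose now that a non-zero polynomial in $t,x,e^x,V,\partial_xV,\dots$ vanishes on a non-empty open subset of $\cont$. Choose such a polynomial $Q$ of least degree, over all such subsets. As $t,x,e^x$ are algebraically independent, $Q$ involves some derivative of $V$; let $\partial_x^kV$, with $k\geq0$, be the highest one. By minimality, the partial derivative of $Q$ with respect to this variable does not vanish identically on the subset. It is therefore different from zero on some open rectangle $I\times I'$ contained in it.

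Differentiating $Q=0$ repeatedly in $x$, we express every $\partial_x^jV$ on this rectangle as a rational function of the $k+4$ quantities $t,x,e^x,V,\dots,\partial_x^kV$. So any $k+5$ of the functions $\partial_x^jV$ satisfy there a non-trivial polynomial relation with constant coefficients. Solutions of \eqref{eq:bs} are analytic in $x$. The relation thus extends to $\{t\in I,\ x>b(t)\}$, and by continuity to the boundary. It follows that any $k+5$ of the $v_j$ are algebraically dependent, a contradiction.
\end{proof}

Corollary \ref{cor} follows from Theorem \ref{teo:main} and Remark \ref{rem:closed}.

\end{document}
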